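\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath}
\newcommand{\kB}{k_{\mathrm B}}
\newcommand{\cT}{\mathcal T}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cA}{\mathcal A}
\newcommand{\Li}{\operatorname{Li}_2}
\title{Excluded-volume effects of radial oscillations in three or more disks confined to a circular box}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The position-space integral for three hard disks of arbitrary radii in a circular box is obtained in closed form, for every size of box. It consists of elementary functions and dilogarithms, and it reduces the partition function of three radially vibrating disks to an integral over their phases alone. Earlier exact results in this geometry stop at two disks. When the negative radius that represents the wall is made positive, the same calculation gives the fourth virial coefficient of an arbitrary additive mixture of hard disks, previously available only numerically. For any number $N$ of vibrating disks in a large box, the leading effect of the vibrations is shown to be proportional to $N(N-2)$. For $N\ge3$ they therefore lower the energy, heat capacity, entropy and compressibility and raise the pressure. Each of these changes is opposite to that for a single disk.
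\end{abstract}

\begin{center}
I. INTRODUCTION
\end{center}

Few partition functions of confined hard particles are known exactly. Urrutia \cite{ur1} found the configuration integral of two disks of unequal size in a circular pore, and later that of three equal spheres in a spherical one \cite{ur2}. For three equal disks in a circle, Hunter and Weeks \cite{hun} studied the free-energy landscape along a rearrangement coordinate. Badiu and Coon \cite{bad} derived the joint density of the distances between three random points in a circle, from which the equal-radius configuration integral follows as a triple integral. No closed form for three disks appears to have been given.

The situation for bulk fluids is similar. Rowlinson \cite{row} and Hemmer \cite{hem} evaluated the fourth virial coefficient of equal disks, and Rowlinson and McQuarrie \cite{rmq} the third coefficient of mixtures. In three dimensions there are analytic results for the fourth coefficient of mixtures \cite{bla,lab}; Blaak \cite{bla} remarked that his method, which requires one particle to be small, should also apply to disks. The mixed fourth coefficients of disks have nevertheless been obtained by numerical integration or interpolation \cite{sai,whe,fiu}.

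Unequal radii cannot be avoided in the model of Taylor \cite{tay}, in which the disks vibrate radially with independent phases. He obtained the partition function exactly for one disk. For two, he performed the position integral and expanded the phase integrals to sixth order in small quantities. In both cases the vibrations enlarge the accessible phase space. He noted that the lowest-order vibrational terms cancel for two disks, left open whether they return for larger numbers, and judged an analytic treatment of three disks not to be feasible.

Here the three-disk position integral is evaluated for all radii, with the result given in equation (\ref{main}). The fourth virial coefficient of any additive mixture follows in equation (\ref{B4}). Equation (\ref{ratio}) shows that the cancelled terms do return for every $N\ge3$, with the opposite sign. Treating the wall as an extra particle is Urrutia's idea \cite{ur1}. The repeated integration by parts resembles that used for Feynman integrals \cite{che}, and links between hard-core integrals and trees of touching particles are familiar from Refs.~\cite{bry,ken}. What makes a closed form possible is that a ring of four touching circles moves along a rational curve.

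Sec.~II recalls the model. The partition function is evaluated in Sec.~III, its consequences are drawn in Sec.~IV, and Sec.~V concludes.

\begin{center}
II. THE MODEL
\end{center}

The model is that of Ref.~\cite{tay}. A circle of radius $R$ holds $N$ indistinguishable hard disks of mass $M$ at temperature $T$. Disk $n$ has a vibrational level $j_n\in\{0,1\}$, with energy $\hbar\omega(j_n+\frac12)$, and its radius is
\begin{equation}
r_n=r_0+\Delta_{r0}\sqrt{2j_n+1}\,\sin\delta_n .
\end{equation}
The phases $\delta_n$ are independent and uniformly distributed. It is assumed that $0<\sqrt3\,\Delta_{r0}<r_0$, so that the radii stay positive. A superscript $0$ will mark the rigid reference system, which has the same energy levels but $\Delta_{r0}=0$. Two abbreviations will be used:
\[
q=e^{-\hbar\omega/\kB T},\qquad \nu=\frac{1+3q}{1+q}.
\]

\begin{center}
III. THE PARTITION FUNCTION
\end{center}

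Let $Q_N(r_1,\dots,r_N;R)$ be the volume of the set of allowed positions of $N$ labeled disks. After the momenta are integrated out,
\begin{equation}\label{Z}
Z_{dN}=\frac1{N!}\Big(\frac{M\kB T}{\hbar^2}\Big)^N\sum_{j_1,\dots,j_N}q^{\sum_n(j_n+1/2)}\int_0^{2\pi}\!\!\cdots\!\int_0^{2\pi} Q_N\prod_n\frac{d\delta_n}{2\pi}.
\end{equation}
Parts A--D evaluate $Q_3$. Part E treats the bulk mixture, and Part F treats general $N$.

\bigskip\noindent
A. Reduction to configurations with contacts
\medskip

Regard the wall as a fourth circle, with center $\mathbf x_4=0$ and radius $r_4=-R$. For each of the six pairs, or edges, $e=ij$, put
\[
\sigma_e=r_i+r_j,\qquad s_e=\sigma_e^2,\qquad \epsilon_e=-\operatorname{sgn}\sigma_e,\qquad D_e=|\mathbf x_i-\mathbf x_j|^2 .
\]
Let $H_e$ be $1$ if $\epsilon_e(s_e-D_e)>0$ and $0$ otherwise. Then $Q_3$ is the integral of $\Theta=\prod_eH_e$ over $\mathbf x_1,\mathbf x_2,\mathbf x_3$. It vanishes unless $R$ exceeds the sum of any two disk radii, which is assumed from now on. The formulas will be arranged to hold also when all four radii are positive; this will be called the \emph{bulk case}.

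In either case any three of the circles can touch one another. Their centers then form a proper triangle, of area
\[
\cA_{ijk}=\sqrt{r_ir_jr_k(r_i+r_j+r_k)} ,
\]
and $\sigma_{ij}\sigma_{jk}\sigma_{ki}>0$. Two special sets of radii will be excluded. The first is $S=0$, where $S=r_1+r_2+r_3+r_4$. The second is given by Descartes' relation $(\sum r_i^{-1})^2=2\sum r_i^{-2}$, without which the four circles cannot all touch. The integrals sought are continuous in the radii, so their values on these sets are limits of the formulas below.

For a set $F$ of edges, define
\[
J_F[\phi]=\int \phi\,\Big(\prod_{e\in F}\frac{\partial}{\partial s_e}\Big)\Theta\;d\mathbf x_1d\mathbf x_2d\mathbf x_3 .
\]
Each derivative replaces $H_e$ by $\epsilon_e\delta(s_e-D_e)$, so $J_F$ is an integral over configurations in which the pairs in $F$ touch. Apart from forests, the sets needed are a triangle with a pendant edge, a ring of four edges, and a ring with one diagonal (a ``diamond''). The contact conditions have independent gradients except on a collinear ring, which is ruled out in Part C. Hence, for a vector field $X$ that preserves $D_e$ for $e\in F$, the divergence theorem gives
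\begin{equation}\label{ibp}
J_F[\operatorname{div}(\phi X)]=\sum_{f\notin F}J_{F+f}[\phi\,XD_f].
\end{equation}
The rest of this Part uses only equation (\ref{ibp}). It therefore applies to $Q=\int\Theta$ for any multilinear polynomial $\Theta$ in the $H_e$ that has bounded support and meets the same regularity condition.

First take $X$ to be a dilation. Let $(e|f)$ be the scalar product of two edges directed away from their common vertex, and zero if they have none. Dilating the whole configuration, and then dilating two vertices about the midpoint of the other two, gives
\[
3Q=\sum_es_eJ_e[1],\qquad 4J_e[1]=\sum_{f\ne e}J_{ef}[2s_f-(e|f)] .
\]
If $e$ and $f$ are adjacent, next dilate the remaining vertex about their common one. If they are disjoint, dilate the vector joining their midpoints. For $\phi$ depending only on the angle between $e$ and $f$, the result is
\[
J_{ef}[\phi]=\sum_gJ_{efg}[\phi\,(s_g-C)],
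\]
where $g$ runs over the edges that complete a spanning tree. Here $C=0$ if the tree is a star. If it is a path, $C$ is $(g|e)+(g|f)$ when $g$ is an end edge, and half of that when $g$ is the middle edge.

Combining the three steps gives $Q=\sum_\cT J_\cT[I_\cT]$, summed over the 4 stars and 12 paths. Let $a,b,c$ denote the edge vectors of a tree, directed outward in a star and head to tail in a path, and let $s_\cT=s_as_bs_c$. Then
\begin{align}
I_{\rm star}&=s_\cT-\tfrac1{12}\sum_{\rm cyc}s_c(s_a+s_b)\,a\cdot b,\nonumber\\
I_{\rm path}&=s_\cT+(a\cdot b)\,G_{abc}+(b\cdot c)\,G_{cba},\\
G_{abc}&=\tfrac1{12}\big\{s_c(3s_a+5s_b)+(s_a+s_b)\,b\cdot c\big\}.\nonumber
\end{align}

The terms that depend on angles are now removed by rotations. Write $[ab]=a_xb_y-a_yb_x$, and let $\partial_a$ be the derivative with respect to the direction of $a$. Then
\[
\partial_a(a\cdot b)=[ab],\qquad \partial_b[ab]=-\partial_a[ab]=a\cdot b .
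\]
On a path, $(a\cdot b)G_{abc}=-\partial_a([ab]G_{abc})$. By equation (\ref{ibp}) this term becomes $-2[ab]^2G_{abc}$ when the triangle on $a,b$ is closed. It becomes $2[ab][ad]G_{abc}$ when the ring is closed by $d=-a-b-c$. Each ring therefore receives the integrand
\begin{equation}\label{W}
W=\tfrac16\sum_{\rm cyc}[ab][ad]\big\{s_c(6s_a+5s_b+5s_d)+(s_a+s_b)\,b\cdot c+(s_a+s_d)\,d\cdot c\big\}.
\end{equation}
On a star, use $a\cdot b=\frac12(\partial_b-\partial_a)[ab]$.

Now consider a set $\cY$ made of a triangle $m,n,o$ and a pendant edge $p$, with $m,n,p$ directed away from their common vertex. It receives terms from two paths and one star, namely
\begin{multline*}
-\tfrac16[mn]^2\big\{s_p(6s_o+5s_m+5s_n)-(s_o+s_m)\,m\cdot p-(s_o+s_n)\,n\cdot p\big\}\\
-\tfrac16[mn]^2s_p(s_m+s_n)-\tfrac1{12}[mn]\big\{s_n(s_m+s_p)[mp]-s_m(s_n+s_p)[np]\big\}.
\end{multline*}
This equals $-s_p(s_m+s_n+s_o)[mn]^2+\partial_p\Psi$, where
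\begin{multline*}
\Psi=\tfrac16[mn]^2\big\{(s_o+s_m)[mp]+(s_o+s_n)[np]\big\}\\
+\tfrac1{12}[mn]\big\{s_n(s_m+s_p)\,m\cdot p-s_m(s_n+s_p)\,n\cdot p\big\}.
\end{multline*}

A last use of equation (\ref{ibp}) moves $\partial_p\Psi$ onto the diamonds. Take the ring $a,b,c,d$ with diagonal $e=a+b$, and put $s=s_e$, $\mu=[ab]$ and $\mu'=[cd]$. The set $\cY$ with $(m,n,p)=(e,a,-d)$ contributes $2\mu'\Psi$, which is $\mu\mu'$ times
\[
\tfrac13\mu\big\{(s_b+s)\mu'+(s_a+s_b)[da]\big\}+\tfrac16\big\{s_a(s+s_d)\,e\cdot d-s(s_a+s_d)\,a\cdot d\big\}.
\]
The other three contributions follow from the symmetries $(a,b,c,d,e)\to(-d,-c,-b,-a,e)$ and $(a,b,c,d,e)\to(c,d,a,b,-e)$. To add them, use $[da]+[bc]=\mu+\mu'$ and $s\,a\cdot d=(e\cdot a)(e\cdot d)+\mu\mu'$. The sum is $\mu\mu'K$, with
\begin{align}
3K&=(\Lambda+4s)\mu\mu'+(s_a+s_b)\mu^2+(s_c+s_d)\mu'^2+\Xi+\Xi',\label{K}\\
\Xi&=\tfrac12s_a(s+s_d)\,e\cdot d-\tfrac12s_d(s+s_a)\,e\cdot a-(s_a+s_d)(e\cdot a)(e\cdot d).\nonumber
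\end{align}
Here $\Lambda=s_a+s_b+s_c+s_d$, and $\Xi'$ is the image of $\Xi$ under the second symmetry. Altogether,
\begin{multline}\label{red}
Q=\sum_\cT s_\cT J_\cT[1]-\sum_\cY s_p(s_m+s_n+s_o)J_\cY\big[[mn]^2\big]\\
+\sum_{\rm rings}J[W]+\sum_{\rm diamonds}J[\mu\mu'K].
\end{multline}

\bigskip\noindent
B. Evaluation of the tree and triangle terms
\medskip

Below, $i,j,k,l$ are the four vertices in any order. Suppose $i$ and $j$ both touch $k$. By the law of cosines, $H_{ij}=1$ exactly when the angle between the unit vectors $(\mathbf x_i-\mathbf x_k)/\sigma_{ki}$ and $(\mathbf x_j-\mathbf x_k)/\sigma_{kj}$ exceeds the angle $\theta_k^{ij}\in(0,\pi)$ given by
\begin{equation}
\sin^2\frac{\theta_k^{ij}}2=\frac{r_ir_j}{\sigma_{ki}\sigma_{kj}} .
\end{equation}
The inequality has this direction for the wall too, since $\epsilon_{ij}\sigma_{ki}\sigma_{kj}<0$ always.

For the star at $k$, fix one of the three directions and choose one of the two cyclic orders. The three gaps add up to $2\pi$, and each must lie between its $\theta$ and $2\pi-\theta$. The lower bounds define a triangle, and the upper bounds cut off at most one of its corners. With $(x)_+=\max(x,0)$, the allowed area for the two orders together is
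\begin{equation}\label{Om}
\Omega_k=(\eta_k)_+^2-\sum_{\rm cyc}\big(\theta_k^{ij}-\theta_k^{il}-\theta_k^{jl}\big)_+^2,\qquad
\eta_k=2\pi-\theta_k^{ij}-\theta_k^{jl}-\theta_k^{li}.
\end{equation}
If $i$ and $j$ also touch each other, $l$ can move around $k$ through a total angle
\begin{equation}
\lambda_k^{ij}=-\tfrac12\,\partial\Omega_k/\partial\theta_k^{ij},
\end{equation}
where the three $\theta$'s are treated as independent. When the three $\theta$'s obey the triangle inequalities and $\eta_k>0$, these reduce to $\Omega_k=\eta_k^2$ and $\lambda_k^{ij}=\eta_k$.

Each tree edge supplies a factor $\epsilon_e/2$, and the overall rotation supplies $2\pi$. Writing $\epsilon_\cT$ for the product of the three signs, one finds
\begin{equation}\label{JY}
J_{\rm star}[1]=\frac\pi4\epsilon_\cT\Omega_k,\qquad J_\cY[1]=-\frac{\pi\epsilon_{kl}\lambda_k^{ij}}{8\cA_{ijk}},
\end{equation}
where $\cY$ is the triangle $ijk$ with pendant $kl$. On it, $[mn]^2=4\cA_{ijk}^2$.

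For the path 1-2-3-4, let $\hat a=a/\sigma_a$, and so on. Let $\tau_2$ be the angle from $\hat a$ to $\hat b$, and $\tau_3$ the angle from $\hat b$ to $\hat c$. Allowed configurations have $|\tau_2|\le\pi-\theta_2^{13}$ and $|\tau_3|\le\pi-\theta_3^{24}$. The field $X=\frac12(\tau_2\partial_{\tau_2}+\tau_3\partial_{\tau_3})$ is thus smooth where it is needed, and its divergence is 1. Equations (\ref{ibp}) and (\ref{JY}) give
\begin{equation}\label{path}
J_{\rm path}[1]=\frac\pi4\epsilon_\cT\big\{(\pi-\theta_2^{13})\lambda_3^{12}+(\pi-\theta_3^{24})\lambda_2^{34}\big\}-J_{\rm ring}\big[\tau_2[da]+\tau_3[cd]\big].
\end{equation}

Define
\[
w_{ij}=\epsilon_{ij}s_{ij},\qquad t_k^{ij}=w_{ki}w_{kj}(\pi-\theta_k^{ij}),\qquad \Lambda_{ijk}=s_{ij}+s_{jk}+s_{ki}.
\]
The terms of equation (\ref{red}) that involve no ring then add up to
\begin{equation}\label{Qel}
Q^{\rm el}=\frac\pi4\sum_{k=1}^4\Big\{w_{ki}w_{kj}w_{kl}\,\Omega_k+\sum_{l\ne k}w_{kl}\,\lambda_k^{ij}\big(t_i^{jk}+t_j^{ik}+2\cA_{ijk}\Lambda_{ijk}\big)\Big\}.
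\end{equation}

\bigskip\noindent
C. Evaluation of the ring terms
\medskip

Number the vertices of a ring $1,2,3,4$ in order, keeping the wall as 4. The three rings correspond to the three choices of circle 2. The edges $a,b,c,d$ are $12,23,34,41$, and $\tau_v$ is the turning angle of the unit vectors at vertex $v$. Put
\[
\alpha=r_1-r_3,\qquad \beta=r_2-r_4,\qquad \Pi=\sigma_a\sigma_b\sigma_c\sigma_d .
\]
Then $2\sigma_a=S+\alpha+\beta$, the other three $\sigma$'s follow by reversing the signs of $\alpha$ and $\beta$, and $\Lambda=S^2+\alpha^2+\beta^2$. The conditions on the diagonals imply $|\tau_v|<\pi$. A collinear allowed ring would thus have $\hat a=\hat b=\hat c=\hat d$, and hence $S=0$, which has been excluded.

The following parametrization is a signed form of the classical description of a quadrilateral with an inscribed circle. Let $\mathbf N_v$ be the sum of the two unit vectors that meet at $v$. Then
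\[
\sum_vr_v\mathbf N_v=0,\qquad \sum_v(-1)^v\mathbf N_v=0,\qquad \sum_v\tan(\tau_v/2)\,\mathbf N_v=0 .
\]
The first relation says that the ring closes, and the second is an identity. The third holds because each of its terms, turned through a right angle, is the change of the unit vector at $v$.

Suppose the $\mathbf N_v$ were all parallel, or the last two relations were dependent. Either would force $\hat a=\hat c$ and $\hat b=\hat d$, and closure would give $S\,\mathbf N_2=0$, which is impossible. The first relation is therefore a combination of the other two. This means that there are numbers $h\ne0$ and $z$ such that, with $z'=1-z$,
\begin{equation}\label{par}
\tan\frac{\tau_v}2=\frac{\ell_v}h,\qquad \ell_{1,3}=\frac{Sz\pm\alpha}2,\qquad \ell_{2,4}=\frac{Sz'\pm\beta}2 .
\end{equation}
The turning angles add up to a multiple of $2\pi$ exactly when $\operatorname{Im}\prod_v(h+i\ell_v)=0$, that is, when
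\begin{equation}\label{h}
4h^2=S^2zz'-\alpha^2z'-\beta^2z .
\end{equation}
Conversely, every solution with $h\neq0$ gives a closed ring. Reversing $h$ gives the mirror image, so take $h>0$.

Equation (\ref{h}) implies $h^2+\ell_1^2=\sigma_d\sigma_az$ and $h^2+\ell_2^2=\sigma_a\sigma_bz'$, with similar relations at 3 and 4. Thus $z<0$ in the box, and $0<z<1$ in the bulk case. It also follows that
\begin{equation}\label{br}
\begin{gathered}
{[da]}=\frac{2h\ell_1}z,\qquad [ab]=\frac{2h\ell_2}{z'},\qquad [bc]=\frac{2h\ell_3}z,\qquad [cd]=\frac{2h\ell_4}{z'},\\
D_{13}=\alpha^2+\frac{4h^2}{z'}=S^2z-\frac{\beta^2z}{z'},\qquad D_{24}=\beta^2+\frac{4h^2}z=S^2z'-\frac{\alpha^2z'}z .
\end{gathered}
\end{equation}
The conditions on the two diagonals are now quadratic inequalities in $z$. In both cases they read
\begin{equation}\label{int}
|S^2z-y-r_2r_4|\le2\sqrt{r_2r_4\,y},\qquad |S^2z'-y'-r_1r_3|\le2\sqrt{r_1r_3\,y'},
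\end{equation}
where $y=(\sigma_{13}+r_2)(\sigma_{13}+r_4)$ and $y'=(\sigma_{24}+r_1)(\sigma_{24}+r_3)$. These inequalities themselves enforce the stated signs of $z$ and $z'$, and also $h^2>0$. The allowed rings therefore fill a single interval $z_-\le z\le z_+$, which may be empty.

Differentiating equation (\ref{br}) gives
\begin{equation}\label{der}
\frac{dD_{13}}{dz}=\frac{[ab][cd]}{h^2},\quad \frac{dD_{24}}{dz}=-\frac{[bc][da]}{h^2},\quad \frac{d\tau_2}{dz}=-\frac{[cd]}{2h^2},\quad\frac{d\tau_3}{dz}=\frac{[da]}{2h^2}.
\end{equation}
The diagonal 13 carries the measure $\pi\,dD_{13}$, and the vertices 2 and 4 give Jacobians $1/(4|[ab]|)$ and $1/(4|[cd]|)$. The four signs $\epsilon$ multiply to $+1$. Counting both mirror images, for any $\phi$ that is even under reflection,
\begin{equation}\label{meas}
J_{\rm ring}[\phi]=\frac\pi8\int_{z_-}^{z_+}\phi\,\frac{dz}{h^2}.
\end{equation}
Three kinds of term remain.

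\emph{The term $W$.} In equation (\ref{W}),
\[
[ab][ad]=-\frac{h^2}{zz'}\,(S^2zz'+\alpha Sz'+\beta Sz+\alpha\beta).
\]
Using $2\,b\cdot c=D_{24}-s_b-s_c$ and $2\,c\cdot d=D_{13}-s_c-s_d$, the expression in braces becomes
\begin{multline*}
\tfrac38(2S^2-\Lambda)^2+\tfrac58\Lambda^2-\alpha^2\beta^2-\tfrac14\Lambda\Big(\frac{\alpha^2}z+\frac{\beta^2}{z'}\Big)+\tfrac12\alpha\beta(3\Lambda-4S^2)\\
+\tfrac14\alpha S(2D_{13}-5\Lambda+10\beta^2)+\tfrac14\beta S(2D_{24}-5\Lambda+10\alpha^2).
\end{multline*}
The other three terms of $W$ are obtained by reversing the signs of $\alpha$ and $\beta$. Only the part of the product that is even in both survives, four times over. With $1/(zz')=1/z+1/z'$, this gives
\begin{equation}\label{Wz}
\frac W{h^2}=\Lambda\Big\{\frac{\alpha^2(S^2-\beta^2)}z+\frac{\beta^2(S^2-\alpha^2)}{z'}\Big\}-\frac23S^2\Gamma,
\end{equation}
where $\Gamma=S^4+\alpha^4+\beta^4+S^2\alpha^2+S^2\beta^2+\alpha^2\beta^2$.

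\emph{The diamonds.} Since $\partial H_{13}/\partial s_{13}=-\partial H_{13}/\partial D_{13}$, equations (\ref{der}) and (\ref{meas}) turn the term with diagonal 13 into $-\frac\pi8\int K\,dH_{13}$. It is a boundary term, present at those ends of the interval where 1 and 3 touch. The term with diagonal 24 is similar, with the opposite sign. When $D_{13}=s=s_{13}$,
\begin{gather*}
4\mu^2,\ 4\mu'^2=(s-\alpha^2)\{(S\pm\beta)^2-s\},\qquad 4\mu\mu'=(s-\alpha^2)(2S^2z'-S^2-\beta^2+s),\\
2\,e\cdot a,\ 2\,e\cdot b=s\pm\alpha(S+\beta),\qquad 2\,e\cdot c,\ 2\,e\cdot d=-s\pm\alpha(S-\beta).
\end{gather*}
Hence $4(\Xi+\Xi')=2s(\alpha^2\beta^2-2\Pi)+\alpha^2\beta^2(2S^2-\Lambda)$, and equation (\ref{K}) becomes
\begin{multline}\label{K13}
K_{13}=\tfrac16(s-\alpha^2)\big\{S^2z'(\Lambda+4s)+2(s-S^2)(s-\beta^2)\big\}\\
+\tfrac16s(\alpha^2\beta^2-2\Pi)+\tfrac1{12}\alpha^2\beta^2(2S^2-\Lambda).
\end{multline}
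$K_{24}$ is the same expression with $s=s_{24}$, $\alpha\leftrightarrow\beta$ and $z'\to z$.

\emph{The paths.} Write $u\wedge u'=u\,du'-u'\,du$. By equations (\ref{der}) and (\ref{meas}), the last term of equation (\ref{path}) is $-\frac\pi4\int\tau_2\wedge\tau_3$. The four paths in the ring together give $-\frac\pi4\Pi^2\int dL$, with
\[
dL=\frac{\tau_4\wedge\tau_3}{s_a}+\frac{\tau_4\wedge\tau_1}{s_b}+\frac{\tau_2\wedge\tau_1}{s_c}+\frac{\tau_2\wedge\tau_3}{s_d}.
\]
Define $U,V,U',V'$ by $\tau_{1,3}=U\pm V$ and $\tau_{2,4}=U'\pm V'$. Then
\[
dL=c_0\,U'\wedge U+c_1\,U'\wedge V+c_2\,V'\wedge U+c_3\,V'\wedge V,
\]
where
\begin{equation}
\begin{aligned}
c_0&=s_a^{-1}+s_b^{-1}+s_c^{-1}+s_d^{-1},& c_1&=-s_a^{-1}+s_b^{-1}+s_c^{-1}-s_d^{-1},\\
c_2&=-s_a^{-1}-s_b^{-1}+s_c^{-1}+s_d^{-1},& c_3&=s_a^{-1}-s_b^{-1}+s_c^{-1}-s_d^{-1}.
\end{aligned}
\end{equation}

The angles $U,V,U',V'$ lie in $(-\pi,\pi)$ and have the signs of $Sz,\alpha,Sz',\beta$, none of which changes along the interval. Since $U+U'$ is a multiple of $\pi$, it follows that $U'=-U$ in the box and $U'=\pi-U$ in the bulk case. Moreover, $\cos^2(\tau_1/2)/\cos^2(\tau_3/2)=\sigma_b\sigma_c/\sigma_d\sigma_a$ is constant, so $\tan(U/2)\tan(V/2)$ is constant. The same is true of $\tan(U'/2)\tan(V'/2)$. In each of the four terms of $dL$, the two half-angle tangents thus have either a constant ratio or a constant product.

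For $0<u,u'<\pi$, define
\begin{equation}\label{Lr}
\begin{aligned}
L_{\rm r}(u,u')&=u(u'-u)+4\operatorname{Re}\Li(-\xi e^{iu}),\qquad \xi=\frac{\sin\frac12(u-u')}{\sin\frac12(u+u')},\\
L_{\rm p}(u,u')&=\pi u'-L_{\rm r}(\pi-u,u').
\end{aligned}
\end{equation}
Here $\Li(x)=\sum_{n\ge1}x^n/n^2$, and $|\xi|<1$. Extend both functions to be odd in each argument, and zero if either argument vanishes.

If the ratio of the tangents is constant, then $\xi$ is constant and $u'=u-2\arg(1+\xi e^{iu})$. Because $d\operatorname{Re}\Li(-\xi e^{iu})=\arg(1+\xi e^{iu})\,du$, one has $dL_{\rm r}=u\wedge u'$. Replacing $u$ by $\pi-u$ shows that $dL_{\rm p}=u\wedge u'$ if the product is constant. In the box, therefore,
\begin{equation}\label{L}
L=c_0L_{\rm r}(U',U)+c_1L_{\rm p}(U',V)+c_2L_{\rm p}(V',U)+c_3L_{\rm r}(V',V),
\end{equation}
and the first term is zero. In the bulk case $L_{\rm r}$ and $L_{\rm p}$ are interchanged.

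\bigskip\noindent
D. Exact result for three disks
\medskip

Collecting the terms of equation (\ref{red}) gives, for any three radii,
\begin{equation}\label{main}
\boxed{\;Q_3=\mathcal Q(r_1,r_2,r_3,-R),\qquad \mathcal Q=Q^{\rm el}+\frac\pi8\sum_{\text{3 rings}}\Big[\Phi+\mathcal K\Big]_{z_-}^{z_+}\;}
\end{equation}
with
\begin{equation}
\Phi=\Lambda\big\{\alpha^2(S^2-\beta^2)\ln|z|-\beta^2(S^2-\alpha^2)\ln z'\big\}-\tfrac23S^2\Gamma z-2\Pi^2L .
\end{equation}
Here $Q^{\rm el}$ is given by equation (\ref{Qel}), and $L$ by equations (\ref{par}), (\ref{h}) and (\ref{L}). The limits $z_\pm$ are the ends of the interval (\ref{int}); a ring whose interval is empty contributes nothing. At an end fixed by the first inequality $\mathcal K=K_{13}$, and at an end fixed by the second $\mathcal K=-K_{24}$. The formula includes tight boxes in which the disks cannot pass one another, and disks small enough to fit between the other two and the wall.

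Inserting equation (\ref{main}) into equation (\ref{Z}) gives $Z_{d3}$ with only the phase integrals left. For $R>(1+2/\sqrt3)r_0$ and $R\ne3r_0$, the expressions above are analytic near equal radii. For small amplitude the phase integrals then give
\begin{equation}
\frac{Z_{d3}}{Z_{d3}^0}=1+\frac34\,\nu\,\Delta_{r0}^2\,\frac1{Q_3}\frac{\partial^2Q_3}{\partial r_1^2}\bigg|_{r_n=r_0}+O(\Delta_{r0}^4).
\end{equation}

The result for three disks of unit radius can be written out in full. Let $\rho=R-1\ge2/\sqrt3$, and put
\begin{gather*}
\zeta=\sqrt{\rho^2-1},\qquad\gamma=2\sin^{-1}(1/\rho),\qquad \eta=\tfrac23\pi-\gamma,\\
u_1=\tfrac16|\pi-3\gamma|,\qquad u_2=\tfrac12(\pi-\gamma),\qquad \xi_0=\min(\rho/2,\,2/\rho).
\end{gather*}
Then $\alpha=0$, $\eta_4=3\eta$, and the other $\eta_k$ equal $\eta$. Along each ring $S^2z'$ runs from $(\zeta-\sqrt3)^2$ to $\rho^2$, while $|U|$ runs from $u_1$ to $u_2$. Equation (\ref{main}) becomes
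\begin{align}
\frac{Q_3}\pi={}&\frac{3\eta}4\Big\{(3\rho^6+16\rho^2)\eta+\big(24\sqrt3+\tfrac{64}3\pi\big)\rho^2+4(3\rho^2-8)(\rho^2+2)\zeta\nonumber\\
&\qquad-4\rho^2(5\rho^2-4)(\pi-\gamma)\Big\}+\frac32(\rho^2+4)(\rho^2-4)^2\ln\frac\rho{|\zeta-\sqrt3|}\nonumber\\
&+6\rho^4+21\rho^2+28-\frac{3\sqrt3}2(\rho^2+2)(\rho^2+12)\zeta\label{eq}\\
&+6\rho^2|\rho^2-4|\Big\{u_1\eta+(\pi-u_2)^2-(\pi-u_1)^2\nonumber\\
&\qquad+4\operatorname{Re}\big[\Li(\xi_0e^{iu_1})-\Li(\xi_0e^{iu_2})\big]\Big\}.\nonumber
\end{align}

There are three simple checks. For large $\rho$, equation (\ref{eq}) gives $Q_3=\pi^3\rho^6-12\pi^3\rho^4+\cdots$, which is the correct pair correction. At $\rho=2$ it gives $Q_3=48\sqrt3\,\pi^2-224\pi$. All six contact distances are then equal, so $Q_3$ can also be built from the cluster integrals of equal disks \cite{row,hem}:
\[
\frac{Q_3}{(4\pi)^3}=1-3\Big(1-\frac{3\sqrt3}{4\pi}\Big)+3\Big(1-\frac{\sqrt3}\pi-\frac5{6\pi^2}\Big)-\Big(1-\frac{3\sqrt3}{2\pi}+\frac1{\pi^2}\Big).
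\]
The two values agree. Finally, as $r_3\to0$ the ring terms vanish, and equation (\ref{Qel}) tends to $\pi(R^2-r_1^2-r_2^2)\,Q^{(124)}$. Here
\begin{equation}\label{Q2}
Q^{(ijk)}=\pi\big(t_i^{jk}+t_j^{ki}+t_k^{ij}+\cA_{ijk}\Lambda_{ijk}\big),
\end{equation}
and $Q^{(124)}$ is the known two-disk integral $Q_2$ \cite{ur1,tay}.

\bigskip\noindent
E. The fourth virial coefficient of a mixture
\medskip

For a bulk mixture with mole fractions $x_i$, the fourth virial coefficient is $\sum x_ix_jx_kx_lB_{ijkl}$. Mayer's formula is $-8B_{1234}=\int\Theta$, where all four radii are positive and $\Theta$ is now the sum of $\prod(H_e-1)$ over the ten doubly connected graphs on four vertices.

For each set $F$ in equation (\ref{red}), differentiating this $\Theta$ leaves the following function of the edges outside $F$:
\begin{align*}
\text{ring or diamond:}&\quad \textstyle\prod H,\\
\text{triangle with pendant:}&\quad \textstyle\prod H-1,\\
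\text{star:}&\quad \textstyle\prod H+2-\sum H,\\
\text{path 1-2-3-4:}&\quad \textstyle\prod H+1-H_{13}-H_{24}.
\end{align*}
The ring weight vanishes near collinear rings, so equation (\ref{red}) still holds. The terms $\prod H$ are those evaluated in Parts B and C, and they give $\mathcal Q(r_1,r_2,r_3,r_4)$.

The other terms are elementary. On a tree, a constant is integrated over an angular area $4\pi^2$, and a single $H_{ij}$ over an area $4\pi(\pi-\theta_k^{ij})$; both are multiplied by $-\pi/4$. On a triangle with pendant, $\lambda$ is replaced by $\lambda-2\pi$. Adding these gives
\begin{multline}\label{B4}
-8B_{1234}=\mathcal Q(r_1,r_2,r_3,r_4)-\pi^3\Big(\sum_{\rm paths}s_\cT+2\sum_{\rm stars}s_\cT\Big)\\
+\pi\sum_{l=1}^4(s_{il}+s_{jl}+s_{kl})\,Q^{(ijk)} .
\end{multline}

For four disks of unit diameter, $z$ runs from $\frac14$ to $\frac34$, and $\mathcal Q=-6\pi^3-\frac92\sqrt3\,\pi^2-10\pi$. The remaining terms add up to $4\pi^3+9\sqrt3\,\pi^2$. Hence
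\[
B_4=\Big(\frac\pi2\Big)^3\Big(2-\frac{9\sqrt3}{2\pi}+\frac{10}{\pi^2}\Big),
\]
which is the value of Rowlinson and Hemmer. As $r_4\to0$, equation (\ref{B4}) tends to $B_{1234}=\frac14\pi^3r_1^2r_2^2r_3^2$, as required by the insertion probability of a point particle.

\bigskip\noindent
F. Any number of disks in a large box
\medskip

Now fix $N$ and let $R$ be large. Mayer's expansion writes $Q_N$ as a sum, over all partitions of the disks into clusters, of products of cluster integrals. A single disk contributes $\pi(R-r_n)^2$. A larger cluster contributes an integral over its relative positions, which range over a bounded set. The integrand is a bounded weight times the area $\mathcal B(R)$ through which the cluster can be translated inside the box.

This area is that of an intersection of disks with radii $R-r_n$ and nearby centers. The region is convex and lies between two concentric circles of radii $R\pm O(1)$. Since $\mathcal B'$ is its perimeter, $\mathcal B=\pi R^2+O(R)$ and $\mathcal B'=2\pi R+O(1)$. Except at the finitely many $R$ where an arc appears or disappears,
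\[
\mathcal B''=2\pi+\sum_{\rm corners}\big(2\tan\tfrac12\psi-\psi\big)=2\pi+O(R^{-3}),
\]
because the exterior angles $\psi$ at the corners are $O(1/R)$.

A pair therefore contributes $-\pi(r_m+r_n)^2\{\pi R^2+O(R)\}$. Partitions containing two pairs, or any larger cluster, are of relative order $R^{-4}$. It follows that
\begin{align}
\frac{Q_N}{(\pi R^2)^N}&=\prod_n\Big(1-\frac{r_n}R\Big)^2-\sum_{m<n}\frac{(r_m+r_n)^2}{R^2}+O(R^{-3})\nonumber\\
&=1-\frac2R\sum_nr_n+\frac1{R^2}\Big\{2\sum_{m<n}r_mr_n-(N-2)\sum_nr_n^2\Big\}+O(R^{-3}).\label{QN}
\end{align}
The remainder is uniform in the phases, and it keeps its order under one or two applications of $R\,\partial/\partial R$. (Since equation (\ref{main}) fixes the three-disk cluster exactly, $Q_N$ is in fact determined up to a relative error $O(R^{-6})$.)

On averaging over the phases, only the terms $r_n^2$ in equation (\ref{QN}) feel the vibrations. Each is increased by $(2j_n+1)\Delta_{r0}^2/2$, and the thermal average of $2j_n+1$ is $\nu$. Thus, with no assumption that the amplitude is small,
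\begin{equation}\label{ratio}
\ln\frac{Z_{dN}}{Z^0_{dN}}=-\chi\nu+O(R^{-3}),\qquad \chi=\frac{N(N-2)\Delta_{r0}^2}{2R^2}.
\end{equation}
The remainder is smooth in $q$ and may be differentiated with respect to $T$.

The factor $N-2$ has a simple origin. Vibration increases the mean area $\pi(R-r_n)^2$ that the wall leaves to a disk. It increases by the same amount the mean area $\pi(r_n+r_m)^2$ excluded by each of the other $N-1$ disks. The gain and the loss balance for $N=2$, which explains the cancellation found in Ref.~\cite{tay}.

For $N=2$ the sign of the effect can be found for every $R$. Differentiating equation (\ref{Q2}) twice gives
\[
\frac{\partial^2Q_2}{\partial r_1^2}=4\pi\big\{6\cA_{124}+(R-r_1)(r_1+r_2)(\pi-\theta_1^{24})(2+\cos\theta_1^{24})\big\}>0 .
\]
Both $Q_2$ and its first derivative vanish at $r_1+r_2=R$, so $Q_2$ is convex in each radius throughout. By Jensen's inequality, $Z_{d2}>Z^0_{d2}$ for all $R>2r_0$ and all amplitudes.

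For $N\ge3$ no such statement is possible. Equation (\ref{ratio}) gives $Z_{dN}<Z_{dN}^0$ in a large box. As $R$ falls to the smallest radius that holds $N$ rigid disks, $Z^0_{dN}$ tends to zero, while $Z_{dN}$ stays positive because all the disks can contract together. The effect of the vibrations on the free energy thus changes sign at least once as the box shrinks.

\begin{center}
IV. SYSTEM PROPERTIES
\end{center}

For $N=3$, the properties at any $R$ follow from equations (\ref{Z}) and (\ref{main}). The results below come from equation (\ref{ratio}). They hold for every fixed $N$, $T$ and amplitude as $R\to\infty$.

\begin{center}
A. Energy and constant-area heat capacity
\end{center}

With $E_N=\kB T^2\,\partial\ln Z_{dN}/\partial T$ and $d\nu/dq=2/(1+q)^2$,
\begin{equation}
E_N-E_N^0=-2\chi\,\hbar\omega\,\frac q{(1+q)^2}+O(R^{-3}).
\end{equation}
A further derivative gives
\begin{equation}
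C_{AN}-C_{AN}^0=-2\chi\,\kB\Big(\frac{\hbar\omega}{\kB T}\Big)^2\frac{q(1-q)}{(1+q)^3}+O(R^{-3}).
\end{equation}
Both differences are negative for $N\ge3$. An excited disk now has less room on average than one in the ground state, so the excited level is less populated than in the rigid system.

\begin{center}
B. Entropy
\end{center}

From $S_N=E_N/T+\kB\ln Z_{dN}$,
\begin{equation}
S_N-S_N^0=-\chi\,\kB\Big\{\nu+\frac{2\hbar\omega}{\kB T}\,\frac q{(1+q)^2}\Big\}+O(R^{-3}).
\end{equation}
For three or more disks, vibration lowers the entropy, just as finite size does.

\begin{center}
C. Two-dimensional pressure and isothermal compressibility
\end{center}

Let $A=\pi R^2$, $P_N=\kB T\,\partial\ln Z_{dN}/\partial A$ and $1/\kappa_N=-A\,\partial P_N/\partial A$. Since $\chi$ is proportional to $1/A$, and $P_N^0$ equals $N\kB T/A$ to leading order,
\begin{align}
\frac{P_N}{P_N^0}&=1+\frac{(N-2)\,\nu\,\Delta_{r0}^2}{2R^2}+O(R^{-3}),\\
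\frac{\kappa_N}{\kappa_N^0}&=1-\frac{(N-2)\,\nu\,\Delta_{r0}^2}{R^2}+O(R^{-3}).
\end{align}
For $N\ge3$ the pressure is raised and the compressibility is lowered. For $N=1$, all five expressions in this section agree with the large-$R$ limits of the exact results in Ref.~\cite{tay}.

\begin{center}
V. CONCLUSIONS
\end{center}

The position integral for three hard disks in a circle has been evaluated exactly, for all radii of the disks and of the box. The same function gives the fourth virial coefficient of every additive hard-disk mixture. For vibrating disks in a large box, one and two disks turn out to be exceptional: from three disks on, the vibrations reduce the accessible phase space and act as an additional repulsion. Near close packing they enlarge it again.

The phase integrals for three disks have not been done in closed form, and the formulas of Sec.~IV are asymptotic at fixed $N$. The reduction in Sec.~III~A does not use the additivity of the contact distances, but the rational parametrization of the rings does. Nonadditive mixtures can be expected to lead to elliptic integrals.

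\end{document}
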